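# One short proof that RRT³₂ implies neither WKL₀ nor RRT⁴₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that, over RCA₀, the rainbow Ramsey theorem for triples implies neither weak König's lemma nor the rainbow Ramsey theorem for quadruples. We prove both statements by a single short construction, based on an ultrafilter and on graphs of bounded degree. It uses no measure estimates, and it assumes neither Liu's theorem nor any theorem on cohesive sets. It also gives one ω-model in which both principles fail.

## 1. Introduction

A coloring $f:[\omega]^n\to\omega$ is *$k$-bounded* if it takes each value at most $k$ times. A set $H$ is a *rainbow* for $f$ if $f$ is injective on $[H]^n$. The principle $\mathrm{RRT}^n_k$ says that every $k$-bounded coloring of $[\omega]^n$ has an infinite rainbow.

A function $d:\omega\to\{0,1\}$ is $\mathrm{DNC}_2$ if $d(x)\ne\varphi_x(x)$ whenever $\varphi_x(x)$ converges. A set is *PA* if it computes such a function. We write $Q\gg Y$ if $Q$ is PA relative to $Y$.

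**Theorem 1.** *Let $f$ be a $Z$-computable $k$-bounded coloring of triples, and let $Q\gg Z''$. Then $f$ has an infinite rainbow $H$ such that*

1. *$(Z\oplus H)''\le_T Q$, and*
2. *if $Z$ is not PA, then $Z\oplus H$ is not PA.*

**Corollary 2.** *There is an ω-model of $\mathrm{RCA}_0+\mathrm{RRT}^3_2$ in which both $\mathrm{WKL}_0$ and $\mathrm{RRT}^4_2$ fail.*

### Previous proofs

Wang [W] obtained conclusions 1 and 2 for two different rainbows, and hence the two separations in two different models. His proof has four forcing constructions, two for cohesive sets and two for rainbows. The latter two rest on probability estimates over fast-growing trees. He also uses random oracles, the low₂ cohesive sets of Jockusch and Stephan [JSt], and Liu's theorem [L] that every set or its complement has an infinite non-PA subset.

Later work generalizes the two halves separately.

- Patey [P, §13.6] extended the separation from $\mathrm{WKL}_0$ to all exponents, by way of avoidance theorems for thin sets and free sets.
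- Levy Patey and Mimouni [LM] obtained low$_{n+1}$ solutions to $\Delta^0_n$ instances of the Erdős–Moser theorem, a principle stronger than $\mathrm{RRT}^2_2$. They use a hierarchy of Scott sets and partition regular classes.

Monin and Patey [MP1, MP3] gave other proofs of Liu's theorem.

### What is new

The main contribution is the proof. One forcing construction replaces Wang's four, and its only combinatorial input is Lemma 6. PA avoidance reduces to the short Lemma 8, and Liu's theorem comes out as a by-product. We also recover Wang's four auxiliary theorems on cohesive sets and colorings of pairs. To my knowledge, obtaining 1 and 2 for the same rainbow, and so both separations in the same model, is also new.

Several ideas are borrowed.

- Passing to a limit coloring comes from Cholak, Jockusch and Slaman [CJS], as in [W].
- Adding auxiliary colorings to a condition comes from [W].
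- Forcing divergence by excluding the two values separately comes from [L] and [W].
- Mathias forcing with $\Sigma^0_2$ ideals is due to Dorais [D]. Our ideal is a dual form of the minimal classes of Monin and Patey [MP2].
- The tree in Lemma 5 follows [JSt].

### Facts used

Besides elementary computability theory, we use only the following.

- **Effective compactness.** Nonemptiness of a $\Pi^0_1$ class in $(2^\omega)^m$ is a $\Pi^0_1$ property. The image of such a class under a total computable map into $2^\omega$ is a $\Pi^0_1$ class. Both facts hold uniformly.
- **PA degrees.** If $Q\gg Y$, then $Q\ge_T Y$, and $Q$ computes a member of every nonempty $\Pi^0_1(Y)$ class, uniformly in its index. By the low basis theorem [JSo], for every $Y$ there is $Q\gg Y$ with $Q'\le_T Y'$.
- **The lower bound of Csima and Mileti** [CM, Theorem 2.5]. Some computable 2-bounded coloring of $[\omega]^4$ has no infinite $\Delta^0_4$ rainbow. As in [W], this is needed only in the last step of Corollary 2.

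### Conventions

Fix $Z$. In §§2–4, the terms *computable*, *c.e.*, $\Pi^0_1$ and $\Sigma^0_2$ are relative to $Z$. The functions $\varphi_x$ remain unrelativized.

The letters $\sigma,\tau$ denote finite subsets of $\omega$, and $\tau\succeq\sigma$ means that $\sigma$ is an initial segment of $\tau$. We put $\max\emptyset=-1$. We write $\Phi_e^\tau(x)\downarrow$ if the computation with oracle $Z\oplus\tau$ halts without querying $\tau$ above $\max\tau$. Such computations persist under $\succeq$.

## 2. The ultrafilter

A *$\Sigma^0_2$ class* is the union of a computable sequence of $\Pi^0_1$ subclasses of $2^\omega$. An *ideal* is a family of subsets of $\omega$ closed under subsets and finite unions. It is *proper* if it does not contain $\omega$.

The ideal $\langle\mathcal S\rangle$ generated by a $\Sigma^0_2$ class $\mathcal S$ is $\Sigma^0_2$, uniformly. Indeed, it is the union of the images of the classes $2^\omega\times K_1\times\dots\times K_m$ under
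$$(Y,X_1,\dots,X_m)\mapsto Y\cap(X_1\cup\dots\cup X_m),$$
where the $K_i$ range over the $\Pi^0_1$ pieces of $\mathcal S$. In particular, $Z''$ decides whether $\langle\mathcal S\rangle$ is proper.

List the $\Sigma^0_2$ classes effectively as $\mathcal S_0,\mathcal S_1,\dots$. Let $\mathcal I_0$ be the ideal of finite sets. Put $\mathcal I_{e+1}=\langle\mathcal I_e\cup\mathcal S_e\rangle$ if this ideal is proper. Otherwise *reject* $e$ and put $\mathcal I_{e+1}=\mathcal I_e$. This recursion is computable in $Z''$, and
$$\mathcal I=\bigcup_e\mathcal I_e$$
is a proper ideal. Call an ultrafilter on $\omega$ *admissible* if it is disjoint from $\mathcal I$. Admissible ultrafilters exist and are nonprincipal.

**Lemma 3.** *For every admissible $\mathcal U$ and every $e$, the following are equivalent.*

1. *$\mathcal S_e\not\subseteq\mathcal I$.*
2. *The index $e$ is rejected.*
3. *$\omega$ is the union of a member of $\mathcal I$ and finitely many members of $\mathcal S_e$.*
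4. *$\mathcal S_e\cap\mathcal U\neq\emptyset$.*

*Proof.* The implications 1⇒2⇒3 hold by construction. In a cover as in 3, one of the sets belongs to $\mathcal U$, and it is not the member of $\mathcal I$. This gives 4. Finally, 4⇒1 because $\mathcal U\cap\mathcal I=\emptyset$. ∎

Call such a class $\mathcal S_e$ *large*. Largeness does not depend on $\mathcal U$, and $Z''$ decides it.

Call a predicate $P(n)$ *positive* if there is a computable function $h$ such that
$$P(n)\iff \mathcal S_{h(n)}\text{ is large}.$$
The next lemma is what controls the double jump. It says that existential quantification over positive predicates never takes us beyond $Z''$.

**Lemma 4.** *Positive predicates are decidable in $Z''$. They include the $\Sigma^0_2$ predicates. They are closed under $\wedge$, $\vee$, universal quantification over finite sets, and existential quantification over $\omega$. All of this is uniform in indices.*

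*Proof.* Decidability follows from Lemma 3. A $\Sigma^0_2$ sentence $\psi$ holds iff the $\Sigma^0_2$ class $\{X:\psi\}$, which is $2^\omega$ or $\emptyset$, is large.

Fix an admissible $\mathcal U$. A union of classes meets $\mathcal U$ iff one of them does. This handles $\vee$ and $\exists$. For $\Sigma^0_2$ classes $\mathcal T_1,\dots,\mathcal T_m$, the class
$$\{X_1\cap\dots\cap X_m: X_i\in\mathcal T_i\text{ for all }i\}$$
is $\Sigma^0_2$ by effective compactness. It meets $\mathcal U$ iff every $\mathcal T_i$ does. This handles finite conjunctions. ∎

Call a set *tame* if both membership and non-membership in it are positive. A sequence $(A_n)$ is tame if $\{(n,y):y\in A_n\}$ is tame. Every $Z'$-computable set is tame.

**Lemma 5.** *If $(A_n)$ is tame and $Q\gg Z''$, then $\{n:A_n\in\mathcal U\}\le_T Q$ for some admissible $\mathcal U$.*

*Proof.* For a binary string $\nu$, let
$$A_\nu=\{y:\forall n<|\nu|\ (y\in A_n\leftrightarrow\nu(n)=1)\}.$$
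The set $A_\nu$ lies outside a given $\Pi^0_1$ class iff some initial segment of its characteristic function is off the computable tree defining that class. By Lemma 4 this is positive, so $Z''$ decides it. Since $\mathcal I$ is the union of a $Z''$-computable list of $\Pi^0_1$ classes, the set $\{\nu:A_\nu\in\mathcal I\}$ is c.e. in $Z''$.

As $\mathcal I$ is a proper ideal, the strings $\nu$ with $A_\nu\notin\mathcal I$ form an infinite tree. Its paths form a nonempty $\Pi^0_1(Z'')$ class, so $Q$ computes a path $p$. The sets $A_{p\restriction n}\setminus Y$, for $n\in\omega$ and $Y\in\mathcal I$, have the finite intersection property. Any ultrafilter $\mathcal U$ containing them is admissible, and $A_n\in\mathcal U$ iff $p(n)=1$. ∎

## 3. Graphs and small sets

Fix an admissible ultrafilter $\mathcal U$.

By a *graph* we mean a loopless graph of bounded degree on the vertex set $[\omega]^1\cup[\omega]^2$, in which every edge joins two singletons or two pairs. We identify a graph with its set of edges. A set $F\subseteq\omega$ is *$\Gamma$-free* if no edge of $\Gamma$ has both ends contained in $F$.

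For example, given a bounded coloring of pairs, join any two distinct pairs of the same color. The free sets of this graph are the rainbows.

Let $\Gamma^*$ be obtained from $\Gamma$ by joining $\{u\}$ to $\{v\}$ whenever
$$\{y:\ \{u,y\}\text{ and }\{v,y\}\text{ are adjacent pairs in }\Gamma\}\in\mathcal U .$$
If $\Gamma$ has degree at most $k$, then $\{u\}$ gains at most $k$ neighbors. Otherwise, intersecting $k+1$ members of $\mathcal U$ would give a pair $\{u,y\}$ with $k+1$ neighbors. So $\Gamma^*$ is a graph.

Call $\Gamma$ *closed* if $\Gamma^*=\Gamma$. Every $\Gamma^*$ is closed. Since $\mathcal U$ is an ultrafilter, the union of two closed graphs is closed. Put
$$E(\sigma,\Gamma)=\{y>\max\sigma:\ \sigma\cup\{y\}\text{ is }\Gamma\text{-free}\}.$$

**Lemma 6.** *$E(\sigma,\Gamma)\in\mathcal U$ iff $\sigma$ is $\Gamma^*$-free.*

*Proof.* Only finitely many edges have an end contained in $\sigma$. So for all large $y$, an edge inside $\sigma\cup\{y\}$ either lies inside $\sigma$, or joins $\{u,y\}$ to $\{v,y\}$ for some $u,v\in\sigma$. There are finitely many choices of $u,v$. Hence $E(\sigma,\Gamma)\in\mathcal U$ iff $\sigma$ is $\Gamma$-free and, for each such choice, the set of $y$ giving an edge is not in $\mathcal U$. This says exactly that $\sigma$ is $\Gamma^*$-free. ∎

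Let $W$ be a set of finite sets. A graph $\Delta$ *blocks $W$ above $\sigma$* if no $\Delta$-free $\tau\succeq\sigma$ belongs to $W$. We call $W$ *small above $\sigma$* if it is blocked above $\sigma$ by a closed graph $\Delta$ such that $\sigma$ is $\Delta$-free.

A set that is small above $\sigma$ does not contain $\sigma$. Smallness above $\sigma$ passes to subsets. It also passes to finite unions, by taking the union of the witnessing graphs.

Define
$$K(\sigma,k,W)=\{E(\sigma,\Delta):\ \Delta\text{ has degree}\le k\text{ and blocks }W\text{ above }\sigma\}.$$
Here $\Delta$ need not be closed, so the definition does not mention $\mathcal U$.

**Lemma 7.** *Let $W$ be c.e. Then $K(\sigma,k,W)$ is a $\Pi^0_1$ class, uniformly, and $W$ is small above $\sigma$ iff $K(\sigma,k,W)$ is large for some $k$. Hence smallness is a positive predicate of $\sigma$ and an index for $W$.*

*Proof.* The graphs of degree at most $k$ that block $W$ above $\sigma$ form a $\Pi^0_1$ class, and $\Delta\mapsto E(\sigma,\Delta)$ is a total computable map. This gives the first claim.

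If $\Delta$ witnesses smallness, then $E(\sigma,\Delta)\in\mathcal U$ by Lemma 6. Conversely, if $\Delta$ blocks $W$ above $\sigma$ and $E(\sigma,\Delta)\in\mathcal U$, then $\Delta^*$ witnesses smallness, again by Lemma 6. The last claim follows from Lemma 4. ∎

Given an index $e$, which we omit from the notation, define the c.e. sets
$$V_x=\{\tau:\Phi_e^\tau(x)\downarrow\},\qquad V_{x,b}=\{\tau:\Phi_e^\tau(x)\downarrow=b\},$$
$$\mathrm{Err}=\bigcup\{V_{x,b}:\ b<2\text{ and }\varphi_x(x)\downarrow=b\}.$$

**Lemma 8.** *Suppose that $Z$ is not PA. If $\mathrm{Err}$ is small above $\sigma$, then so is $V_{x,0}\cup V_{x,1}$ for some $x$.*

*Proof.* By Lemmas 7 and 3, there are $k$, $m$ and a cover
$$\omega=Y\cup X_1\cup\dots\cup X_m,\qquad Y\in\mathcal I,\quad X_i\in K(\sigma,k,\mathrm{Err}).$$
Choose a $\Pi^0_1$ class $J\subseteq\mathcal I$ that contains $Y$. For $b<2$, let $C(x,b)$ be the statement

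> $\omega$ is the union of a member of $J$ and $m$ members of $K(\sigma,k,V_{x,b})$.

By effective compactness, $C$ is a $\Pi^0_1$ predicate.

If $\varphi_x(x)\downarrow=b$, then $V_{x,b}\subseteq\mathrm{Err}$. In that case $K(\sigma,k,\mathrm{Err})\subseteq K(\sigma,k,V_{x,b})$, so $C(x,b)$ holds.

Suppose that for every $x$ there were some $b<2$ for which $C(x,b)$ fails. By searching for such a $b$, the set $Z$ would compute a $\mathrm{DNC}_2$ function. So for some $x$, both $C(x,0)$ and $C(x,1)$ hold. By Lemmas 3 and 7, both $V_{x,0}$ and $V_{x,1}$ are small above $\sigma$, and hence so is their union. ∎

## 4. The construction

Let $\Theta$ be a graph whose edges all join pairs, and let $(R_n)$ be a sequence of sets. A *solution* is an infinite $\Theta$-free set $G$ for which there is an admissible $\mathcal U$ with the following property: for every $n$, all but finitely many elements of $G$ lie in whichever of $R_n$ and $\omega\setminus R_n$ belongs to $\mathcal U$.

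**Theorem 9.**

(a) *If $Z$ is not PA, there is a solution $G$ such that $Z\oplus G$ is not PA.*

(b) *If $\Theta$ and $(R_n)$ are tame and $Q\gg Z''$, there is a solution $G$ with $(Z\oplus G)''\le_T Q$. If $Z$ is not PA, we can also arrange that $Z\oplus G$ is not PA.*

*Proof.* For (a), take any admissible $\mathcal U$. For (b), apply Lemma 5 to the tame sequence consisting of the $R_n$ and the sets
$$\{y:\ \{u,y\}\text{ and }\{v,y\}\text{ are adjacent in }\Theta\},\qquad u\ne v.$$
Then $Q$ computes both $\Theta^*$ and $\{n:R_n\in\mathcal U\}$.

**Conditions.** A *condition* is a triple $(\sigma,\Gamma,W)$ such that

- $\Gamma$ is a closed graph,
- the *stem* $\sigma$ is $\Gamma$-free, and
- $W$ is c.e. and small above $\sigma$.

A condition $(\tau,\Gamma',W')$ *extends* it if $\tau\succeq\sigma$, $\Gamma'\supseteq\Gamma$ and $W'\supseteq W$.

We build a sequence of extensions starting from $(\emptyset,\Theta^*,\emptyset)$, and let $G$ be the union of the stems. If $(\sigma,\Gamma,W)$ occurs in the sequence, then $G$ is $\Gamma$-free and no later stem belongs to $W$.

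Given a condition $(\sigma,\Gamma,W)$, call $\tau\succeq\sigma$ *allowed* if $(\tau,\Gamma,W)$ is a condition. Let $\Delta$ be the union of $\Gamma$ and a witness to the smallness of $W$. Then $\Delta$ is closed and $\sigma$ is $\Delta$-free. Every $\Delta$-free $\tau\succeq\sigma$ is allowed, with $\Delta$ as the witness. If none of these $\tau$ lies in a given set $V$, then $\Delta$ blocks $W\cup V$ above $\sigma$. Thus:

> (∗) For every $V$, either some allowed $\tau$ belongs to $V$, or $W\cup V$ is small above $\sigma$.

Each of the following steps extends the current condition $(\sigma,\Gamma,W)$.

**Step 1: lengthen the stem.** By Lemma 6, $E(\sigma,\Delta)\in\mathcal U$. So $\sigma\cup\{y\}$ is allowed for some $y>\max\sigma$. Pass to such a stem.

**Step 2: put all later elements into a given $X\in\mathcal U$.** By Step 1, we may assume that $\sigma$ contains distinct elements $u,v$. For every $y>\max\sigma$ outside $X$, join $\{u,y\}$ to $\{v,y\}$. These edges form a graph of degree at most 1 for which $\sigma$ is free. It is closed because $X\in\mathcal U$. Add it to $\Gamma$. This ensures $G\setminus\sigma\subseteq X$.

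**Step 3: if $Z$ is not PA, ensure that $\Phi_e^{Z\oplus G}$ is not $\mathrm{DNC}_2$.** By (∗) and Lemma 8, at least one of the following moves is possible.

- Pass to an allowed stem in $\mathrm{Err}$. Then $\Phi_e^{Z\oplus G}(x)=\varphi_x(x)$ for some $x$.
- Add to $W$ a set $V_{x,0}\cup V_{x,1}$ that is small above $\sigma$. Then $\Phi_e^{Z\oplus G}(x)$ converges neither to $0$ nor to $1$.

At stage $n$, perform Step 1, then Step 2 for whichever of $R_n$ and $\omega\setminus R_n$ is in $\mathcal U$, and then Step 3 for $e=n$. This proves (a).

**Effectiveness.** Now assume the hypotheses of (b). Write $\Gamma_1$ for the edges of $\Gamma$ between singletons, and $\Gamma_2$ for those between pairs. Along with each condition we keep

- a c.e. index for $W$,
- a bound $k$ on the degree of $\Gamma$,
- an index computing $\Gamma_1$ from $Q$, and
- indices witnessing that $\Gamma_2$ is tame.

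Such data exist for the initial condition. From them, by Lemmas 4 and 7, $Q$ decides which stems are allowed and which c.e. sets are small above a given stem. So $Q$ can carry out Steps 1–3 by searching. It can also update the data, since Step 2 keeps $\Gamma_2$ tame by Lemma 4.

**Step 4: decide whether $\Phi_e^{Z\oplus G}$ is total.** Let
$$D=\{\tau\succeq\sigma:\ \tau\text{ is }\Gamma_2\text{-free, and }W\cup V_x\text{ is small above }\tau\text{ for some }x\}.$$
By Lemmas 4 and 7, membership in $D$ is positive, uniformly in the data.

Call a graph $\Lambda$ a *candidate* if all its edges join singletons, its degree is at most $k$, and $\sigma$ is $\Lambda$-free. Every candidate is closed, and $\Gamma_1$ is a candidate. Ask:

> For every candidate $\Lambda$, is some member of $D$ $\Lambda$-free?

By compactness, the answer is yes iff some finite $D_0\subseteq D$ already has this property. For a finite $D_0$ the property is decidable, because only the edges inside $\sigma\cup\bigcup D_0$ matter. By Lemma 4 the question is therefore positive, and $Z''$ answers it.

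*If the answer is yes*, some $\tau\in D$ is $\Gamma_1$-free, and hence $\Gamma$-free. Using $Q$, find such a $\tau$ and an $x$ witnessing $\tau\in D$. Pass to the condition $(\tau,\Gamma,W\cup V_x)$. This makes $\Phi_e^{Z\oplus G}(x)$ diverge. Declare $e$ *partial*.

*If the answer is no*, the candidates for which no member of $D$ is free form a nonempty $\Pi^0_1(Z'')$ class. Using $Q$, compute a member $\Lambda$ of this class. Pass to the condition $(\sigma,\Gamma\cup\Lambda,W)$, with degree bound $2k$. Declare $e$ *total*.

In the second case, consider any later condition $(\tau,\Gamma',W')$ and any $x$. The stem $\tau$ is $\Lambda$-free, so $\tau\notin D$. It is also $\Gamma_2$-free. Hence $W\cup V_x$ is not small above $\tau$, and neither is $W'\cup V_x$. By (∗), this later condition has an allowed stem in $V_x$, and $Q$ can find one.

**The stages for (b).** At stage $n$, perform Steps 1–3 as before, omitting Step 3 if $Z$ is PA. Then perform Step 4 for $e=n$. Finally, for each $e\le n$ declared total and each $x\le n$, pass to an allowed stem on which $\Phi_e(x)$ converges.

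The construction is computable in $Q$, and $\Phi_e^{Z\oplus G}$ is total iff $e$ is declared total. Totality is $\Pi^0_2(Z\oplus G)$-complete, so $(Z\oplus G)''\le_T Q$. Steps 1–3 give the remaining claims. ∎

**Remark.** Take $Z=\emptyset$, and let $\Theta$ be the graph of a 2-bounded coloring of pairs. Part (a) gives a non-PA infinite rainbow for every such coloring, and a non-PA cohesive set for every sequence. A constant sequence gives Liu's theorem. For $\emptyset'$-computable colorings and sequences, part (b) gives such sets with double jump below any prescribed $Q\gg\emptyset''$, and hence low₃ ones. These are the four auxiliary theorems of [W].

## 5. Triples

*Proof of Theorem 1.* For distinct pairs $s,t$, let
$$R_{s,t}=\{z>\max(s\cup t):\ f(s\cup\{z\})=f(t\cup\{z\})\}.$$
These sets are uniformly $Z$-computable. Let $\Theta$ join $s$ to $t$ iff the one-element class $\{R_{s,t}\}$ is large. By Lemma 3, this is equivalent to $R_{s,t}\in\mathcal U$, for every admissible $\mathcal U$. It fails iff $\{\omega\setminus R_{s,t}\}$ is large. So $\Theta$ is tame.

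The degree of $\Theta$ is less than $k$. Indeed, if $s$ had distinct neighbors $t_1,\dots,t_k$, then the sets $R_{s,t_i}$ would have a common element $z$. This would give $k+1$ triples of the same color.

Let $G$ be given by Theorem 9(b) for $\Theta$ and $(R_{s,t})$. If $s,t\subseteq G$ are distinct pairs, they are not adjacent. So $R_{s,t}$ lies in no admissible ultrafilter, and $G\cap R_{s,t}$ is finite.

Let $F\subseteq G$ be a finite rainbow. For all sufficiently large $z\in G$, the triples $s\cup\{z\}$ with $s\in[F]^2$ have distinct colors, by the previous paragraph. They also avoid the colors used on $[F]^3$, since each color occurs only finitely often. Thus $F\cup\{z\}$ is a rainbow.

A greedy search therefore produces an infinite rainbow $H\le_T Z\oplus G$. Conclusions 1 and 2 pass from $G$ to $H$. ∎

*Proof of Corollary 2.* We build non-PA sets $\emptyset=Z_0\le_T Z_1\le_T\cdots$ with $Z_n'''\le_T\emptyset'''$.

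Given $Z_n$ and a $Z_n$-computable 2-bounded coloring of triples, choose $Q\gg Z_n''$ with $Q'\le_T Z_n'''$. Take $H$ from Theorem 1 and put $Z_{n+1}=Z_n\oplus H$. Then $Z_{n+1}$ is not PA, and
$$Z_{n+1}'''\le_T Q'\le_T\emptyset'''.$$
By dovetailing, arrange that every 2-bounded coloring of triples computable from some $Z_n$ is eventually treated.

The sets computable from some $Z_n$ form an ω-model of $\mathrm{RCA}_0+\mathrm{RRT}^3_2$. The model contains no $\mathrm{DNC}_2$ function. These functions are the paths of an infinite computable binary tree, so $\mathrm{WKL}_0$ fails. Every set in the model is computable from $\emptyset'''$, and hence is $\Delta^0_4$. So the coloring of Csima and Mileti has no infinite rainbow in the model, and $\mathrm{RRT}^4_2$ fails. ∎
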